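\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonexistence of entropy solutions \\ of the sticky particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the equations of pressureless gas dynamics need not have an entropy solution. In each dimension $d\ge 6$ we give a compactly supported mass distribution and a H\"older continuous velocity from which no measure solution satisfies the convex entropy inequalities, on any time interval. No sticking rule is assumed. It follows that no limit of finite sticky particle approximations of these data solves the equations. The same breakdown can occur in finite time from a smooth velocity. We also show, in every dimension $d\ge 2$, that a smooth density and a smooth velocity need not have a global sticky solution.
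\end{abstract}

\section{Introduction}

The pressureless Euler equations, also called the sticky particle system (SPS), describe a cloud of matter in $\R^d$ which feels no force and loses energy only in collisions. Its density $\rho$ and velocity $v$ obey the {\it mass equation}
\begin{equation}\label{Mass}
\partial_t\rho+\nabla\cdot(\rho v)=0
\end{equation}
and the {\it momentum equation}
\begin{equation}\label{Momentum}
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)=0 .
\end{equation}
The model goes back to Zel'dovich's work on the formation of large structures in the universe \cite{Zeldovich}.

A basic question is whether the initial value problem can always be solved. Since mass concentrates, $\rho$ is sought in the space ${\cal P}(\R^d)$ of Borel probability measures. An admissibility condition is also needed, as \eqref{Mass} and \eqref{Momentum} allow a particle to explode. We use the entropy inequalities considered by Bouchut \cite{Bouchut}, and we will show that the answer to the question is then no.

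\begin{defn}\label{EntropyDefn}
Let $0<T<\infty$, let $\rho_0\in{\cal P}(\R^d)$ have compact support, and let $v_0:\R^d\to\R^d$ be continuous. Consider a Borel family $(\rho_t)_{0<t<T}$ in ${\cal P}(\R^d)$ and a Borel map $v:\R^d\times(0,T)\to\R^d$ with $\int_0^T\int|v|^2d\rho_tdt<\infty$. They form an {\it entropy solution} on $(0,T)$ with data $(\rho_0,v_0)$ if
\begin{equation}\label{Entropy}
\int_0^T\int_{\R^d}S(v)(\partial_t\psi+v\cdot\nabla\psi)\,d\rho_tdt+\int_{\R^d}S(v_0)\psi(\cdot,0)\,d\rho_0\ge 0
\end{equation}
for every convex Lipschitz $S:\R^d\to\R$ and every nonnegative $\psi\in C_c^\infty(\R^d\times[0,T))$.
\end{defn}

\begin{rem}
For affine $S$, \eqref{Entropy} is the integral form of \eqref{Mass} and \eqref{Momentum}. A pair which satisfies it for affine $S$ is a {\it weak solution}. The remaining inequalities say that a collision can only average velocities. They allow particles to stick, to rebound inelastically along their relative velocity, or to pass through one another. In particular, they are too weak to give uniqueness even when $d=1$.
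\end{rem}

For $d=1$, existence was proved by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}; see \cite{HW,NS} for uniqueness and stability. Sever \cite{Sever} stated an existence theorem for sticky solutions in all dimensions. Bressan and Nguyen \cite{BN} disproved it for $d\ge 2$, first with countably many point masses and then with a smooth density and a continuous velocity. Their obstruction comes from requiring particles to stick when they meet for a single instant, and the equations do not detect such meetings. Indeed, countably many point masses in free motion always form a weak solution (Example 1 of \cite{BN}), and it satisfies \eqref{Entropy} with equality.

Several positive results are known for $d\ge 2$. Bianchini and Daneri \cite{BD} proved that the free flow is the unique sticky solution for a comeager set of data. All data of finite energy admit relaxed solutions, in which several velocities may be present at one point \cite{BD,CSW}; see \cite{GRSW} for weak--strong uniqueness of measure-valued solutions. Local solutions with singular curves and surfaces have been built from analytic data \cite{BCH,CEH}. To our knowledge, it has remained open whether every datum has an entropy solution.

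Our starting point is Hynd's description of solutions by measures on paths \cite{Hynd}. Put $\Gamma:=C([0,T);\R^d)$ and $e_t(\gamma):=\gamma(t)$, and consider the following conditions on $\eta\in{\cal P}(\Gamma)$.
\begin{enumerate}[(a)]
\item $e_{0\#}\eta=\rho_0$.
\item There is a Borel $v$ such that $\eta$ almost every $\gamma$ is absolutely continuous with $\dot\gamma(t)=v(\gamma(t),t)$ for almost every $t$, and $\int_\Gamma\int_0^T|\dot\gamma|^2dt\,d\eta<\infty$.
\item For almost every $t$ and all $g\in C_b(\R^d)$,
$$
\int_\Gamma\dot\gamma(t)g(\gamma(t))\,d\eta=\int_\Gamma v_0(\gamma(0))g(\gamma(t))\,d\eta .
$$
\item For almost every pair $s<t$ and all $g\in C_b(\R^d)$,
$$
\int_\Gamma\dot\gamma(t)g(\gamma(t))\,d\eta=\int_\Gamma\dot\gamma(s)g(\gamma(t))\,d\eta .
$$
\item $\eta$ is concentrated on a Borel set in which any two paths that agree at a positive time agree at all later times.
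\end{enumerate}
We call $\eta$ an {\it averaging measure} if (a)--(d) hold, and a {\it sticky solution} if (a)--(c) and (e) hold. The sticky flows of \cite{Sever,BN} give sticky solutions in this sense. When $d=1$, Hynd obtains a sticky solution as a limit of finite particle systems. In any dimension, sticky solutions are averaging measures, and averaging measures yield entropy solutions (Proposition \ref{PathProp}).

Our data in $\R^6$ are lifted from data on the line. For $\xi\in\R$ and $y=(y_0,y_1,y_2,y_3)\in\R^4$, set
$$
c(\xi):=(\xi,\xi^2,\xi^3),\qquad Q(y):=(y_0y_2-y_1^2,\;y_2^2-y_1y_3,\;y_0y_3-y_1y_2).
$$
Given a continuous $u:\R\to\R$, define
\begin{equation}\label{Lines}
X(a,t):=\Big(a+t\,c(u(a_1)),\;Q\big(t,a+t\,c(u(a_1))\big)\Big)\in\R^3\times\R^3
\end{equation}
for $a\in\R^3$ and $t\in\R$. As $Q$ is quadratic and $Q(1,c(\xi))=0$, the path $X(a,\cdot)$ is affine. Its velocity is $v_0(X(a,0))$, where, with $\xi=u(x_1)$,
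\begin{equation}\label{LiftV}
v_0(x):=\big(\xi,\;\xi^2,\;\xi^3,\;x_2-2x_1\xi,\;2x_2\xi^2-x_1\xi^3-x_3\xi,\;x_3-x_1\xi^2-x_2\xi\big).
\end{equation}
Given also a compactly supported $\mu\in{\cal P}(\R)$, let $\lambda$ be the product of $\mu$ with Lebesgue measure on $[0,1]^2$, and put
\begin{equation}\label{LiftRho}
\rho_0:=X(\cdot,0)_\#\lambda .
\end{equation}

We say that $(\mu,u)$ is {\it instantly crossing} if the following holds. Whenever $F\subset\R$ is Borel with $\mu(F)>0$, $N\subset\R\times(0,\infty)$ is $\mu\otimes dt$ null, and $\delta>0$, there are distinct $y,z\in F$ and $t\in(0,\delta)$ with
\begin{equation}\label{Crossing}
y+tu(y)=z+tu(z)\quad\text{and}\quad (y,t),(z,t)\notin N .
\end{equation}
Informally, every portion of the free flow overlaps itself at once, and does so for a positive measure of times. Most of our work goes into the following statement.

\begin{prop}\label{MainProp}
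If $(\mu,u)$ is instantly crossing, then the data \eqref{LiftV}, \eqref{LiftRho} have no entropy solution on $(0,T)$ for any $T>0$.
\end{prop}

The mechanism is as follows. The lines \eqref{Lines} lie on the graph of $Q$, and a collision which changes a velocity sends the particle off this graph. A solution has only one velocity at almost every point, so instant crossing forces all of the mass to leave the graph immediately. This requires a cascade of collisions accumulating at $t=0$. However, we find a Lyapunov function which shows that in such a cascade the velocity of each particle would be a mixture of two values of $\xi$ that never change. These two values coincide at $t=0$, so the cascade cannot begin.

Instantly crossing pairs are constructed in the appendix. They lead to our main result.

\begin{thm}\label{MainThm}
Suppose $d\ge 6$.
\begin{enumerate}[(i)]
\item For each $\alpha\in(0,1)$, there are a compactly supported $\rho_0\in{\cal P}(\R^d)$ and $v_0\in C^{0,\alpha}_c(\R^d;\R^d)$ which have no entropy solution on $(0,T)$ for any $T>0$.
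\item There are a compactly supported $\rho_0\in{\cal P}(\R^d)$ and $v_0\in C^\infty_c(\R^d;\R^d)$ which have an entropy solution on $(0,T)$ if and only if $T\le 1$.
\end{enumerate}
\end{thm}

In part $(i)$, $\rho_0$ is the image of Lebesgue measure on $[0,1]^3$ under a quadratic embedding. The range of $\alpha$ is optimal, since the free flow of a Lipschitz velocity is a solution for a short time. The theorem also shows that particle approximation, which is the usual route to existence on the line, can fail to produce even a weak solution.

\begin{cor}\label{MainCor}
Let $(\rho_0,v_0)$ be as in Theorem \ref{MainThm} $(i)$, and let $T>0$.
\begin{enumerate}[(i)]
\item There is no averaging measure with these data.
\item Suppose $\rho^k_0\to\rho_0$ narrowly, with supports in a fixed ball. Let $(\rho^k,v^k)$ be entropy solutions on $(0,T)$ with data $(\rho^k_0,v_0)$, for instance finite systems of sticky particles. If $\rho^k_tdt\to\rho_tdt$ and $v^k\rho^k_tdt\to v\rho_tdt$ narrowly, then $(\rho,v)$ is not a weak solution with data $(\rho_0,v_0)$.
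\end{enumerate}
\end{cor}

Our last result includes the physical dimensions and concerns the smaller class of sticky solutions. The velocities in the examples of \cite{BN} cannot be Lipschitz (Remark 4 there). We show that smoothness of the data does not restore global existence.

\begin{thm}\label{StickyThm}
Suppose $d\ge 2$. There are $\rho_0\in{\cal P}(\R^d)$ with density in $C_c^\infty(\R^d)$ and $v_0\in C_c^\infty(\R^d;\R^d)$ which have a sticky solution on $[0,T)$ if and only if $T\le 1$.
\end{thm}

We do not decide whether Theorem \ref{MainThm} holds for $2\le d\le 5$, or for an absolutely continuous $\rho_0$. Its proof uses the whole family of convex entropies. It therefore does not exclude weak solutions that satisfy only an energy inequality, or measures that satisfy only (a)--(c).

Some of our ingredients are borrowed. Attaching two nodes to three velocity moments is classical Gauss quadrature, which appears in the moment closures of \cite{CKM}. The proof of Proposition \ref{GenEntropy} freezes variables in the manner of Kruzhkov, and Corollary \ref{WeakStrong} is the standard relative energy argument. The appendix uses Berman's Fourier method for local times \cite{Berman,GH}. Theorem \ref{StickyThm} adapts the target and bullets of \cite{BN} and of Figure 1 in \cite{BCH}; what we add is a way to form all of the point masses at once from a smooth flow.

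Section \ref{EntropySec} collects general facts about entropy solutions. We prove Proposition \ref{MainProp} in section \ref{MainSec}, and deduce Theorem \ref{MainThm} and Corollary \ref{MainCor} in section \ref{NonexistSec}. Section \ref{StickySec} contains the proof of Theorem \ref{StickyThm}.

\section{Entropy solutions}\label{EntropySec}

Let $(\rho,v)$ be an entropy solution on $(0,T)$ with data $(\rho_0,v_0)$. We set
$$
W:=\conv v_0(\supp\rho_0),\qquad M:=\max_{w\in W}|w| .
$$
For a function $\Psi$ of position $x$, time $t$ and velocity $w$, we write
$$
D\Psi:=\partial_t\Psi+w\cdot\nabla_x\Psi,\qquad \av{\Psi}_t:=\int_{\R^d}\Psi(x,t,v(x,t))\,d\rho_t(x),
$$
with $v(\cdot,0):=v_0$. A relation in $(x,t,w)$ holds {\it along the solution} if it holds at $(x,t,v(x,t))$ for $\rho_tdt$ almost every $(x,t)$. It holds {\it initially} if it holds at $(x,0,v_0(x))$ for all $x\in\supp\rho_0$.

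\begin{lem}\label{BoundLem}
Along the solution, $w\in W$ and $x$ lies in a fixed ball.
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty([0,T))$ be nonincreasing, and let $\varphi\ge 0$ be smooth and bounded with bounded first derivatives. Since the energy is finite, a cutoff in $x$ shows that $\psi=\chi(t)\varphi(x,t)$ may be used in \eqref{Entropy}. The choice $S=\dist(\cdot,W)$, $\varphi=1$ gives $\int_0^T\chi'\av{S}_tdt\ge 0$ for all such $\chi$. Hence $S=0$ along the solution.

Next take $S=1$ and $\varphi=\beta(\sqrt{1+|x|^2}-Mt-R)$. Here $\beta(r)=e^{-1/r}$ for $r>0$, $\beta(r)=0$ for $r\le 0$, and $R$ is so large that $\varphi=0$ initially. As $D\varphi\le 0$ for $w\in W$, we find in the same way that $\varphi=0$ along the solution.
\end{proof}

We will need entropies which depend on position and time. Let us call $\Psi:\R^d\times[0,T]\times W\to\R$ {\it admissible} if $\Psi$ is convex in $w$ and $\Psi$, $\partial_t\Psi$, $\nabla_x\Psi$ are continuous.

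\begin{prop}\label{GenEntropy}
If $\Psi$ is admissible, there is a set ${\cal T}\subset[0,T)$ of full measure, containing $0$, such that
\begin{equation}\label{GenIneq}
\av{\Psi}_t\le\av{\Psi}_s+\int_s^t\av{D\Psi}_r\,dr
\end{equation}
for all $s\le t$ in ${\cal T}$.
\end{prop}
\begin{proof}
A continuous convex function on $W$ is a uniform limit of maxima of finitely many affine functions. By Lemma \ref{BoundLem}, \eqref{Entropy} therefore holds for every such function.

Fix a nonnegative $\chi\in C_c^\infty([0,T))$, and let $k_\epsilon$ be a smooth probability density supported in $\{|y|<\epsilon,\ 0<s<\epsilon\}$. For $(y,s)\in\R^d\times(0,T)$, apply \eqref{Entropy} with
$$
S=\Psi(y,s,\cdot),\qquad \psi(x,t)=\chi(t)k_\epsilon(y-x,s-t),
$$
and integrate in $(y,s)$. For small $\epsilon$, the result is
$$
\int_0^T\big(\chi'\av{\Psi_\epsilon}_t+\chi\av{D\Psi_\epsilon}_t\big)dt+\chi(0)\av{\Psi_\epsilon}_0\ge 0,
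$$
where $\Psi_\epsilon(x,t,w)=\iint\Psi(x+y,t+s,w)k_\epsilon(y,s)\,dyds$. As $\Psi_\epsilon\to\Psi$ and $D\Psi_\epsilon\to D\Psi$ locally uniformly, the same inequality holds for $\Psi$. It says that $\av{\Psi}_t-\int_0^t\av{D\Psi}_rdr$ agrees almost everywhere with a nonincreasing function which is at most $\av{\Psi}_0$.
\end{proof}

One consequence is a local maximum principle. For a bounded interval $J=(l,r)$, let
$$
\Lambda_J:=\{(x,t): l+Mt<x_1<r-Mt\}.
$$

\begin{cor}\label{MaxPrinciple}
Assume $-\Phi$ is admissible. If $\Phi\ge 0$ initially in $\Lambda_J$ and $D\Phi\ge 0$ along the solution in $\Lambda_J$, then $\Phi\ge 0$ along the solution in $\Lambda_J$. The same is true with $\R^d\times[0,T)$ in place of $\Lambda_J$.
\end{cor}
\begin{proof}
With $\beta$ as above, the function $\varphi=\beta(x_1-l-Mt)\beta(r-Mt-x_1)$ is positive exactly on $\Lambda_J$ and has $D\varphi\le 0$ for $w\in W$. So $\Psi=\varphi\max\{-\Phi,0\}^2$ is admissible, vanishes initially, and has $D\Psi\le 0$ along the solution. By \eqref{GenIneq}, it vanishes along the solution. For the last assertion, take $J$ large and use Lemma \ref{BoundLem}.
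\end{proof}

Another consequence is uniqueness before the first singularity.

\begin{cor}\label{WeakStrong}
Assume $U_0:\R^d\to\R^d$ is smooth, $U_0=v_0$ on $\supp\rho_0$, and $\id+tU_0$ is a diffeomorphism of $\R^d$ with inverse $Y(\cdot,t)$ for $0\le t<1$. Set $U:=U_0(Y)$. Then for almost every $t<\min\{1,T\}$, we have $\rho_t=(\id+tv_0)_\#\rho_0$, and $v=U$ holds $\rho_t$ almost everywhere.
\end{cor}
\begin{proof}
We may suppose $T<1$. Note that $\partial_t+U\cdot\nabla$ annihilates $Y$ and $U$. The admissible function $\Psi=|w-U|^2$ thus satisfies
$$
D\Psi=-2(w-U)\cdot\big((w-U)\cdot\nabla\big)U\le C\Psi
$$
along the solution. By \eqref{GenIneq} and Gronwall's inequality, $v=U$. Applying \eqref{GenIneq} to $\pm\varphi(Y)$ for a countable dense set of $\varphi\in C_c^\infty(\R^d)$ now gives $Y(\cdot,t)_\#\rho_t=\rho_0$.
\end{proof}

We close this section by relating Definition \ref{EntropyDefn} to measures on paths. The first step below follows the proof of Proposition 1.2 $(vi)$ in \cite{Hynd}, the monotonicity of the kinetic energy.

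\begin{prop}\label{PathProp}
Every sticky solution is an averaging measure. If $\eta$ is an averaging measure, then $\rho_t:=e_{t\#}\eta$ and the field $v$ in \textup{(b)} form an entropy solution.
\end{prop}
\begin{proof}
1. Suppose $\eta$ is sticky. We may take the set in (e) to be a countable union of compact sets $\Sigma_n$. For $0<s<t$, the map $\gamma(s)\mapsto\gamma(t)$ is well defined on $\bigcup_ne_s(\Sigma_n)$ and continuous on each $e_s(\Sigma_n)$. So $g(\gamma(t))$ is a bounded Borel function of $\gamma(s)$. Identity (c) extends to bounded Borel functions. Using it at times $s$ and $t$ gives (d).

2. Suppose $\eta$ is an averaging measure. By (b) and (c), almost every path is $M$-Lipschitz. Put $\dot\gamma(s):=v_0(\gamma(0))$ for $s<0$. For almost every $\epsilon>0$ and almost every $t\in(0,T)$, conditions (b)--(d) say that $\dot\gamma(t)$ is the conditional expectation of $\dot\gamma(t-\epsilon)$ given $\gamma(t)$. Let $S,\psi$ be as in Definition \ref{EntropyDefn}, and write $\psi_t=\psi(\gamma(t),t)$, with $\psi_t=0$ for $t\ge T$. Jensen's inequality gives
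$$
\int_\Gamma S(\dot\gamma(t))\psi_t\,d\eta\le\int_\Gamma S(\dot\gamma(t-\epsilon))\psi_t\,d\eta .
$$
Integrating in $t$ and rearranging,
$$
0\le\int_0^T\int_\Gamma S(\dot\gamma(t))\frac{\psi_{t+\epsilon}-\psi_t}{\epsilon}\,d\eta\,dt+\frac1\epsilon\int_0^\epsilon\int_\Gamma S(v_0(\gamma(0)))\psi_t\,d\eta\,dt .
$$
We obtain \eqref{Entropy} by dominated convergence as $\epsilon\to0$.
\end{proof}

\section{Proof of Proposition \ref{MainProp}}\label{MainSec}

Throughout this section, $d=6$ and $(\rho,v)$ is an entropy solution on $(0,T)$ with data \eqref{LiftV}, \eqref{LiftRho}. We split $x=(x',x'')$ and $w=(w',w'')$ in $\R^3\times\R^3$. The displacement from the graph of $Q$ is measured by the functions $h(x,t)\in\R$ and $H(x,t)\in\R^2$ defined by
$$
(h,H):=Q(t,x')-x'' .
$$
In particular, $h=tx_2-x_1^2-x_4$ is concave in $x$. We also introduce the following functions of $w$:
$$
G:=\begin{pmatrix}1&w_1\\ w_1&w_2\end{pmatrix},\quad
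A:=\begin{pmatrix}w_2&-w_1\\ -w_1&1\end{pmatrix},\quad
m:=\begin{pmatrix}w_2\\ w_3\end{pmatrix},\quad
\sigma:=w_2-w_1^2 .
$$
Then $AG=\sigma\,\mathrm{Id}$, the function $D(h,H)$ is affine in $w$, and
\begin{equation}\label{Accel}
D^2(h,H)=2Q(1,w')=2(\sigma,Am).
\end{equation}
Since $(h,H)$ vanishes on the lines \eqref{Lines}, both $(h,H)$ and $D(h,H)$ vanish initially.

If $w\in W$, then $w'=\int c(\xi)\,d\pi(\xi)$ for a probability measure $\pi$ on $[-M,M]$. For any representation of $w'$ as an average of $c$, direct computation gives
\begin{equation}\label{Moments}
G=\int(1,\xi)\otimes(1,\xi)\,d\pi,\qquad m=\int\xi^2(1,\xi)\,d\pi,
\end{equation}
and
\begin{equation}\label{Pairs}
Q(1,w')=\frac12\iint(\xi-\zeta)^2\,(1,-\xi\zeta,\xi+\zeta)\,d\pi(\xi)d\pi(\zeta).
\end{equation}
Thus $G$ and $A$ are positive semidefinite on $W$, and $\sigma$ is the variance of $\pi$. In view of \eqref{Pairs}, we attach to each compact interval $I$ the sets
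$$
\Theta_I:=\conv\{(-\xi\zeta,\xi+\zeta):\xi,\zeta\in I\},\qquad K_I:=\{(r,r\theta):r\ge0,\ \theta\in\Theta_I\}.
$$
Note that $K_I$ is a closed convex cone in $\R^3$.

\begin{lem}\label{InvLem}
The following hold along the solution.
\begin{enumerate}[(i)]
\item $h\ge0$ and $(Dh)^2\le4h\sigma$.
\item $h\le tDh\le2t^2\sigma$.
\item $h=0$ if and only if $\sigma=0$.
\item There is a compact interval $I=I(x,t)$ of length $|I|\le\omega(t)$ such that
$$
w'\in\conv c(I),\qquad D(h,H)\in K_I,\qquad (h,H)\in K_I .
$$
Here $\omega:(0,T]\to[0,\infty)$ is a fixed nondecreasing function with $\omega(0+)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
\underline{Proof of $(i)$}: For $\tau\in\R$, consider
$$
\Phi:=h(x+(\tau-t)w,\tau)=h+(\tau-t)Dh+(\tau-t)^2\sigma .
$$
This function is concave in $w$, vanishes initially, and has $D\Phi=0$. By Corollary \ref{MaxPrinciple}, it is nonnegative along the solution for all rational $\tau$, and hence for all real $\tau$. This implies $(i)$.

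\medskip\noindent\underline{Proof of $(ii)$}: The functions $tDh-h$ and $2t\sigma-Dh$ are concave in $w$ and vanish initially. Their images under $D$ are $2t\sigma\ge0$ and $0$. So Corollary \ref{MaxPrinciple} applies to both.

\medskip\noindent\underline{Proof of $(iii)$}: If $\sigma=0$, then $h=0$ by $(i)$ and $(ii)$. For the converse, take $\Psi=\epsilon^{-1}\max\{\epsilon-Dh,0\}^2$. It is admissible and nonnegative, equals $\epsilon$ initially, and satisfies $D\Psi\le-4\sigma 1_{\{Dh=0\}}$. By \eqref{GenIneq},
$$
4\int_0^T\av{\sigma1_{\{Dh=0\}}}_t\,dt\le\epsilon .
$$
As $\epsilon>0$ is arbitrary, $\sigma=0$ along the solution wherever $Dh=0$. By $(i)$, this includes the set where $h=0$.

\medskip\noindent\underline{Proof of $(iv)$}: Let $J$ have rational endpoints and set $I=u(\overline J)$. Corollary \ref{MaxPrinciple} with $\Phi=-\dist(w',\conv c(I))$ shows that $w'\in\conv c(I)$ along the solution in $\Lambda_J$. By \eqref{Accel} and \eqref{Pairs}, $D^2(h,H)\in K_I$ there. Now let $L$ range over a countable dense subset of the dual cone of $K_I$. Applying Corollary \ref{MaxPrinciple} to $L\cdot D(h,H)$ and then to $L\cdot(h,H)$ gives the other two inclusions in $\Lambda_J$.

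Each point $(x,t)$ with $t>0$ lies in $\Lambda_J$ for one of these countably many intervals with $|J|\le(2M+1)t$. The bound on $|I|$ follows from Lemma \ref{BoundLem} and the local uniform continuity of $u$.
\end{proof}

We next show that all of the mass has to leave the graph of $Q$ at once.

\begin{lem}\label{LeaveLem}
If $(\mu,u)$ is instantly crossing, then $\sigma>0$ and $h>0$ along the solution.
\end{lem}
\begin{proof}
1. Restrict $\rho_t$ to the set where $\sigma(v(x,t))=0$, and let $\nu_t$ be the image of this measure under
$$
x\mapsto\big(x'-t\,c(v_1(x,t)),\;v_1(x,t)\big)\in\R^3\times\R .
$$
Here $v_1$ is the first component of $v$. In particular, $\nu_0$ is the image of $\lambda$ under $a\mapsto(a,u(a_1))$. By Lemma \ref{InvLem} $(iii)$, it is enough to show that $\nu_t=0$ for almost every $t$.

For a nonnegative $\varphi\in C_c^\infty(\R^4)$ and $n\in\N$, set
$$
\Psi_n:=\max\big\{\varphi(x'-t\,c(w_1),w_1)-n\sigma,\;0\big\}^2 .
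$$
Since $-n\sigma=nw_1^2-nw_2$, this function is admissible for large $n$. Taylor's theorem applied to $w'=\int c\,d\pi$ gives $|w'-c(w_1)|\le C\sigma$ on $W$. Therefore
$$
|D[\varphi(x'-t\,c(w_1),w_1)]|\le\|\nabla\varphi\|_\infty|w'-c(w_1)|\le C\sigma .
$$
Also $\sigma\le\|\varphi\|_\infty/n$ wherever $\Psi_n>0$. It follows that $|D\Psi_n|\le C/n$.

As $n\to\infty$, $\Psi_n$ converges boundedly to $\varphi^21_{\{\sigma=0\}}$. So \eqref{GenIneq} gives $\int\varphi^2d\nu_t\le\int\varphi^2d\nu_s$. Using a countable dense family of $\varphi$, we obtain a set ${\cal T}\ni0$ of full measure in $[0,T)$ for which
\begin{equation}\label{NuMonotone}
\nu_t\le\nu_s\le\nu_0\qquad(s\le t\text{ in }{\cal T}).
\end{equation}
We may assume that the conclusions of Lemma \ref{InvLem} hold $\rho_t$ almost everywhere for each positive $t\in{\cal T}$.

2. Suppose $\nu_\tau\ne0$ for some positive $\tau\in{\cal T}$. By \eqref{NuMonotone}, $\nu_\tau$ is the image of $f\lambda$ under $a\mapsto(a,u(a_1))$ for a Borel $f\ge0$. The set $E:=\{a\in\supp\lambda:f(a)>0\}$ has $\lambda(E)>0$.

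Let $t\in{\cal T}\cap(0,\tau)$, and write $a=x'-t\,c(v_1(x,t))$. For $\rho_t$ almost every $x$ at which $\sigma=0$, we have $v_1(x,t)=u(a_1)$ because $\nu_t\le\nu_0$. At such points we also have $(h,H)=0$, by Lemma \ref{InvLem} $(iii)$ and $(iv)$. These two facts give $x=X(a,t)$. Hence
\begin{equation}\label{OneVelocity}
v_1(X(a,t),t)=u(a_1)
\end{equation}
holds $\nu_t$ almost everywhere. Since $\nu_\tau\le\nu_t$, it holds for $\lambda$ almost every $a\in E$.

3. Let $Z$ be the Borel set of $(a,t)\in E\times(0,\tau)$ at which \eqref{OneVelocity} fails. Denote by $E_y,Z_{y,t}\subset\R^2$ the sections of $E$ and $Z$ at $a_1=y$, and by $|\cdot|$ their area. By Fubini's theorem, $N:=\{(y,t):|Z_{y,t}|>0\}$ is $\mu\otimes dt$ null. By Lebesgue's density theorem, there is a disc $B\subset\R^2$, with rational center and radius, such that
$$
F:=\{y:|E_y\cap B|>\tfrac34|B|\}
$$
has $\mu(F)>0$. Choose $\delta\in(0,\tau)$ so small that $|B\cup(B+q)|<\frac32|B|$ whenever $|q|\le2M\delta$.

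Now take distinct $y,z\in F$ and $t\in(0,\delta)$ as in \eqref{Crossing}, and set
$$
q:=t\big(u(y)^2-u(z)^2,\;u(y)^3-u(z)^3\big).
$$
Then $|q|\le 2M\delta$. The sets $((E_y\cap B)\setminus Z_{y,t})+q$ and $(E_z\cap B)\setminus Z_{z,t}$ lie in $B\cup(B+q)$, and each has area greater than $\frac34|B|$. So they intersect. This gives points $a,\tilde a\in E$ with $a_1=y$ and $\tilde a_1=z$, both satisfying \eqref{OneVelocity}, for which
$$
a+t\,c(u(y))=\tilde a+t\,c(u(z)).
$$
But then $X(a,t)=X(\tilde a,t)$, so $u(y)=u(z)$ by \eqref{OneVelocity}. Now \eqref{Crossing} forces $y=z$, a contradiction.
\end{proof}

The opposite conclusion holds as well, and it uses only the continuity of $u$.

\begin{lem}\label{StayLem}
It is not true that $h>0$ along the solution.
\end{lem}
\begin{proof}
Assume that $h>0$ along the solution. Then also $\sigma>0$ and $Dh>0$, by Lemma \ref{InvLem} $(ii)$.

1. On the set where $h>0$ and $\sigma>0$, define $\theta:=H/h$, $b:=m-G\theta$ and
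\begin{equation}\label{Lyapunov}
\Psi:=b\cdot G^{-1}b+\frac h2\,D\theta\cdot A^{-1}D\theta .
\end{equation}
We apply $D$ twice to $H=h\theta$ and use \eqref{Accel} together with $\sigma\theta=AG\theta$. This gives
$$
hD^2\theta=2Ab-2(Dh)D\theta .
$$
In addition, $Db=-GD\theta$. Since $G$ and $A$ depend only on $w$,
\begin{align}
D\Psi&=-2b\cdot D\theta+\frac{Dh}{2}\,D\theta\cdot A^{-1}D\theta+D\theta\cdot A^{-1}\big(2Ab-2(Dh)D\theta\big)\nonumber\\
&=-\frac32(Dh)\,D\theta\cdot A^{-1}D\theta .\label{Decay}
\end{align}
So $D\Psi\le0$ along the solution.

2. We claim that along the solution
\begin{equation}\label{PsiSmall}
0\le\Psi\le9\,\omega(t)^4 .
\end{equation}
Let $I$ be as in Lemma \ref{InvLem} $(iv)$. Then $w'=\int c\,d\pi$ for a probability measure $\pi$ on $I$, and both $\theta$ and $\tilde\theta:=DH/Dh$ belong to $\Theta_I$. Introduce the polynomial
$$
p_\theta(\xi):=\xi^2-\theta_1-\theta_2\xi .
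$$
By the definition of $\Theta_I$, each of $p_\theta$ and $p_{\tilde\theta}$ is a convex combination of monic quadratics with both roots in $I$. Thus $|p_\theta|,|p_{\tilde\theta}|\le|I|^2$ on $I$.

By \eqref{Moments}, $b=\int p_\theta(\xi)(1,\xi)\,d\pi$. Hence
\begin{align*}
b\cdot G^{-1}b&=\sup_{z\in\R^2}\,(2b\cdot z-z\cdot Gz)\\
&=\sup_{z\in\R^2}\int\big(2p_\theta(\xi)(z_1+z_2\xi)-(z_1+z_2\xi)^2\big)\,d\pi\le\int p_\theta^2\,d\pi\le|I|^4 .
\end{align*}
Moreover, $hD\theta=(Dh)(\tilde\theta-\theta)$ and $A^{-1}=G/\sigma$. Using Lemma \ref{InvLem} $(i)$,
$$
\frac h2\,D\theta\cdot A^{-1}D\theta=\frac{(Dh)^2}{2h\sigma}\int(p_\theta-p_{\tilde\theta})^2\,d\pi\le8|I|^4 .
$$
This proves \eqref{PsiSmall}.

3. Let $\chi:\R\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_\epsilon:=\chi(h/\epsilon)$. We claim that
\begin{equation}\label{CutIneq}
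\av{\chi_\epsilon\Psi}_t\le\int_0^t\av{\Psi D\chi_\epsilon}_r\,dr
\end{equation}
for almost every $t$.

For $\kappa>0$, define $\Psi^\kappa$ on $\{h>0\}$ by replacing $G^{-1}$ and $A^{-1}$ in \eqref{Lyapunov} with $(G+\kappa\,\mathrm{Id})^{-1}$ and $(A+\kappa\,\mathrm{Id})^{-1}$. For fixed $(x,t)$, the quantities $b$, $D\theta$, $G$ and $A$ are affine in $w$. Writing each quadratic form as a supremum, as in step 2, we see that $\Psi^\kappa$ is convex in $w\in W$. So $\chi_\epsilon\Psi^\kappa$, extended by zero, is admissible. It vanishes initially, and \eqref{GenIneq} gives
$$
\av{\chi_\epsilon\Psi^\kappa}_t\le\int_0^t\av{\Psi^\kappa D\chi_\epsilon+\chi_\epsilon D\Psi^\kappa}_r\,dr .
$$
By Lemmas \ref{BoundLem} and \ref{InvLem} $(ii)$, these integrals only involve a compact set on which $h\ge\epsilon$ and $\sigma\ge\epsilon/(2T^2)$. On this set, $\Psi^\kappa\to\Psi$ and $D\Psi^\kappa\to D\Psi$ uniformly as $\kappa\to0$. In view of \eqref{Decay}, we obtain \eqref{CutIneq}.

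4. Both $\chi_\epsilon$ and $-\chi_\epsilon$ are admissible, so $\av{\chi_\epsilon}_t=\int_0^t\av{D\chi_\epsilon}_rdr$ for almost every $t$. Also $D\chi_\epsilon\ge0$ along the solution. We split the integral in \eqref{CutIneq} at a time $s$ and use \eqref{PsiSmall}. For almost every $s<t$, this gives
$$
\av{\chi_\epsilon\Psi}_t\le9\,\omega(s)^4+9\,\omega(T)^4\big(1-\av{\chi_\epsilon}_s\big).
$$
Since $h>0$ along the solution, $\av{\chi_\epsilon}_s\to1$ as $\epsilon\to0$. We let $\epsilon\to0$ along a sequence and then $s\to0$, and conclude that $\Psi=0$. That is,
\begin{equation}\label{Rigid}
b=0\quad\text{and}\quad D\theta=0
\end{equation}
along the solution.

5. Finally, consider $\tilde\Psi:=p_\theta(\theta_2/2)^2$. This function does not depend on $w$, so $\chi_\epsilon\tilde\Psi$ is admissible. By \eqref{Rigid}, $D\tilde\Psi=0$ along the solution, and so \eqref{CutIneq} holds for $\tilde\Psi$. As $\theta_2/2\in I$, we also have $0\le\tilde\Psi\le\omega(t)^4$. The argument of step 4 now gives $\tilde\Psi=0$ along the solution.

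Thus the monic quadratic $p_\theta$ vanishes at its vertex, which means that $p_\theta(\xi)=(\xi-\theta_2/2)^2$. The first component of $b=0$ reads $\int p_\theta\,d\pi=0$. Hence $\pi$ is a Dirac measure and $\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MainProp}]
If $(\mu,u)$ is instantly crossing, the conclusions of Lemmas \ref{LeaveLem} and \ref{StayLem} are incompatible. So there is no entropy solution.
\end{proof}

\section{Nonexistence for the SPS}\label{NonexistSec}

We now combine Proposition \ref{MainProp} with the two examples in Lemma \ref{CrossLem}.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Only the values of $v_0$ on $\supp\rho_0$ matter, so we may always multiply $v_0$ by a cutoff function. It also suffices to treat $d=6$. Indeed, if $\supp\rho_0$ and the range of $v_0$ lie in $\R^6\times\{0\}$, then $w_i=0$ for $i>6$ and $w\in W$. Corollary \ref{MaxPrinciple} with $\Phi=\pm x_i$ then confines every entropy solution to $\R^6\times\{0\}$.

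\medskip\noindent\underline{Proof of $(i)$}: Take $(\mu,u)$ from Lemma \ref{CrossLem} $(i)$. The field \eqref{LiftV} is a polynomial in $x$ and $u(x_1)$, so it is locally of class $C^{0,\alpha}$. Proposition \ref{MainProp} gives the conclusion.

\medskip\noindent\underline{Proof of $(ii)$}: Take $\mu$, $u$ and $g$ from Lemma \ref{CrossLem} $(ii)$. We will start the lines \eqref{Lines} one unit of time earlier. For $t<1$, the map $\xi\mapsto g(\xi)+(t-1)\xi$ is a diffeomorphism of $\R$. Let $\Xi$ be its inverse for $t=0$, and define the smooth field
$$
U_0(x):=\frac{d}{ds}\bigg|_{s=0}\Big(x'+s\,c(\Xi(x_1)),\;Q\big(s-1,x'+s\,c(\Xi(x_1))\big)\Big).
$$
The first component of $X(a,-1)$ is $g(\xi)-\xi$ with $\xi=u(a_1)$. Therefore $U_0(X(a,-1))=\partial_tX(a,\cdot)$. Our data are $X(\cdot,-1)_\#\lambda$ and $U_0$.

The first component of $x+tU_0(x)$ is $g(\Xi(x_1))+(t-1)\Xi(x_1)$. For $i\ge2$, the $i$th component is $x_i$ plus a smooth function of $x_1,\dots,x_{i-1}$. Hence $\id+tU_0$ is a diffeomorphism for $0\le t<1$. The free flow $\rho_t=X(\cdot,t-1)_\#\lambda$ is then an entropy solution on $(0,1)$, with equality in \eqref{Entropy}.

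Suppose there were an entropy solution on $(0,T)$ with $T>1$. By Corollary \ref{WeakStrong}, it is the free flow on $(0,1)$. Integrating along the lines, the left side of \eqref{Entropy} becomes
\begin{equation}\label{Restart}
\int_1^T\int_{\R^6}S(v)(\partial_t\psi+v\cdot\nabla\psi)\,d\rho_tdt+\int_{\R^3}S(\partial_tX(a,0))\,\psi(X(a,0),1)\,d\lambda(a).
\end{equation}
This is a positive linear functional of $\psi$, so it is given by a Radon measure. The measure vanishes on $\{t<1\}$. Consequently, \eqref{Restart} is nonnegative as soon as $\psi\ge0$ for $t\ge1$. Thus $\rho_{1+t}$ and $v(\cdot,1+t)$ form an entropy solution on $(0,T-1)$ with data \eqref{LiftV}, \eqref{LiftRho}. This contradicts Proposition \ref{MainProp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Part $(i)$ follows from Proposition \ref{PathProp}. The same proposition shows that finite systems of sticky particles are entropy solutions.

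For part $(ii)$, let $f^k$ be the image of $\rho^k_tdt$ under $(x,t)\mapsto(x,t,v^k(x,t))$. By the proof of Lemma \ref{BoundLem}, these measures are supported in a fixed compact set. So a subsequence converges narrowly to some $f$. The $(x,t)$ marginal of $f$ is $\rho_tdt$, and $v(x,t)$ is the conditional mean of $w$. Passing to the limit in \eqref{Entropy} gives
\begin{equation}\label{Kinetic}
\int S(w)D\psi\,df+\int_{\R^d}S(v_0)\psi(\cdot,0)\,d\rho_0\ge0 .
\end{equation}
For affine $S$, equality holds with no sign condition on $\psi$. Choosing $S=w_i$ and $\psi=\chi(t)x_i$ with $\chi\in C^\infty_c((0,T))$, and summing over $i$, we find
$$
\int\big(\chi'\,x\cdot w+\chi|w|^2\big)\,df=0 .
$$
If $(\rho,v)$ were a weak solution, the same identity would hold with $v(x,t)$ in place of $w$. Subtracting gives $\int\chi|w-v(x,t)|^2df=0$ for every $\chi$. So $w=v(x,t)$ holds $f$ almost everywhere, and \eqref{Kinetic} says that $(\rho,v)$ is an entropy solution. This is impossible by Theorem \ref{MainThm}.
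\end{proof}

\section{Sticky solutions with smooth data}\label{StickySec}

In the example below, a smooth flow collapses at time $1$ onto countably many point masses. One of them is a target at rest. The others are bullets aimed at it, and none of them arrives first.

\begin{proof}[Proof of Theorem \ref{StickyThm}]
1. For $n\in\N$, set
$$
\mathbf e_n:=(\cos\tfrac1n,\sin\tfrac1n,0,\dots,0),\qquad r_n:=\frac1{20n^2},\qquad s_n:=10^{-n},
$$
and let $\mathbf e:=(1,0,\dots,0)$. The tube $\{x:x\cdot\mathbf e_n\ge\frac12,\ \dist(x,\R\mathbf e_n)\le2r_n\}$ lies within angle $4r_n$ of $\mathbf e_n$, so these tubes are pairwise disjoint. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. Let $\varphi:\R^d\to[0,1]$ be smooth, with $\varphi(x)=1$ for $|x|\le1$ and $\varphi(x)=0$ for $|x|\ge2$. Define
$$
P(x):=\sum_{n\ge1}\frac{s_n}{1+s_n}\,\chi(x\cdot\mathbf e_n)\,\varphi\left(\frac{x-(x\cdot\mathbf e_n)\mathbf e_n}{r_n}\right)\mathbf e_n,\qquad U_0:=P-\id .
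$$
The series converges uniformly with all of its derivatives.

For $\kappa\ge0$, the map $\id+\kappa P$ fixes each point outside the tubes. It maps each maximal half line of a tube increasingly onto itself, and its Jacobian determinant is at least $1$. So it is a diffeomorphism, and hence so is $\id+tU_0=(1-t)\id+tP$ for $0\le t<1$.

Let $B_0$ be the ball of radius $\frac14$ about the origin, and let $B_n$ be the ball of radius $r_n$ about $\mathbf e_n$. In each $B_n$, $n\ge0$, place a smooth radial bump of mass $m_n>0$. We choose the masses to have sum $1$ and to decay so quickly that the total density is smooth. This defines $\rho_0$. We let $v_0\in C_c^\infty$ agree with $U_0$ on $\supp\rho_0$. The free flow is then a sticky solution on $[0,1)$.

Note that $P$ is constant on each $B_n$. The barycenter of the $n$th bump, if it moves freely, is located at time $1+s$ at
$$
z_0(s)=0,\qquad z_n(s)=\frac{s_n-s}{1+s_n}\,\mathbf e_n\quad(n\ge1).
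$$

2. Suppose $\eta$ is a sticky solution on $[0,T)$ with $T>1$. By Proposition \ref{PathProp} and Corollary \ref{WeakStrong}, almost every path solves $\dot\gamma=U(\gamma,t)$ on $(0,1)$. It is therefore straight, with $\gamma(1)=P(\gamma(0))$. By (e), almost all paths that start in $B_n$ share one position $x_n(s)$ at time $1+s$, for $0\le s<T-1$. The paths $x_n$ are $M$-Lipschitz, and $x_n(0)=z_n(0)$.

The clusters $C_n(s):=\{k:x_k(s)=x_n(s)\}$ increase with $s$. By (c), at almost every time $\sum m_k\dot x_k=\sum m_k\dot z_k$, where the sums run over any one cluster. Since $C_n(s)$ is a union of clusters at each earlier time, integration gives
\begin{equation}\label{Barycenter}
x_n(s)=\frac{\sum_{k\in C_n(s)}m_kz_k(s)}{\sum_{k\in C_n(s)}m_k}.
\end{equation}
We say that particle $n$ is {\it alone} at time $s$ if $C_n(s)=\{n\}$. In this case $x_n(s)=z_n(s)$. Every particle is alone at $s=0$.

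3. Let $n\ge1$ and $0<\tau\le T-1$, and assume that particles $1,\dots,n-1$ are alone on $[0,\tau)$. Assume also that either $\tau\le s_n$, or particle $0$ fails to be alone at some time before $s_n$. We claim that particle $n$ is alone on $[0,\tau)$.

If not, the supremum $s$ of the times at which it is alone is less than $\tau$. By continuity, $x_n(s)=z_n(s)$. Put ${\cal I}:=\{0\}\cup\{k:k>n\}$. It is enough to show that
\begin{equation}\label{Gap}
\inf_{k\in{\cal I}}|x_k(s)-z_n(s)|>0,
\end{equation}
for then the Lipschitz bound keeps particle $n$ alone beyond time $s$.

Before time $s$, the cluster of each $k\in{\cal I}$ is contained in ${\cal I}$. By \eqref{Barycenter} and continuity, $x_k(s)$ lies in the closed convex hull $\Delta$ of $\{z_j(s):j\in{\cal I}\}$. If $s\le s_{n+1}$, then $\Delta$ lies in the closed ball of radius $s_{n+1}$ about the origin, while $|z_n(s)|>4s_{n+1}$. If $s>s_{n+1}$, then $\Delta$ lies in the convex cone spanned by $-\mathbf e$ and $-\mathbf e_{n+1}$, which meets $\R\mathbf e_n$ only at the origin. So \eqref{Gap} holds unless $s=s_n$.

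If $s=s_n$, then $\tau>s_n$. Hence particle $0$ has joined some particle $j>n$ before time $s_n$. There is $\delta>0$ such that $z_k(r)\cdot\mathbf e\le-\delta$ for all $k>n$ and $r\in[s_n/2,s_n]$. By \eqref{Barycenter},
$$
x_k(r)\cdot\mathbf e\le-\frac{m_j}{m_0+m_j}\,\delta
$$
for all $k\in{\cal I}$ and all $r<s_n$ close to $s_n$. As $z_n(s_n)=0$, this gives \eqref{Gap} and proves the claim.

4. Take any $n$ with $s_n<T-1$. Applying the claim with $\tau=s_n$ to particles $1,\dots,n$ in turn, we see that particle $n$ is alone on $[0,s_n)$. Therefore $x_n(s_n)=0$. Particle $0$ cannot be alone at time $s_n$, since it would then be at the origin too. As $s_n\to0$, particle $0$ is not alone at any positive time.

We may now apply the claim with $\tau=T-1$ to particles $1,2,\dots$ in turn. It shows that each of them is always alone. But then so is particle $0$, which is a contradiction.
\end{proof}

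\appendix

\section{Crossing lemma}

Here we construct the data on the line that were used in section \ref{NonexistSec}.

\begin{lem}\label{CrossLem}
There is an instantly crossing pair $(\mu,u)$ of each of the following kinds.
\begin{enumerate}[(i)]
\item $\mu$ is Lebesgue measure on $[0,1]$ and $u\in C^{0,\alpha}(\R)$, for any given $\alpha\in(0,1)$.
\item $\mu$ has compact support and $u=g^{-1}$, where $g$ is a smooth decreasing homeomorphism of $\R$.
\end{enumerate}
\end{lem}
\begin{proof}
1. For $y\ne z$, write $\ell(y,z):=(u(z)-u(y))/(z-y)$. If $\mu$ has no atoms, the following two conditions imply that $(\mu,u)$ is instantly crossing.
\begin{enumerate}[(A)]
\item For $\mu$ almost every $y$, the measure $\ell(y,\cdot)_\#\mu$ is absolutely continuous.
\item If $\mu(F)>0$ and $n\in\N$, then $\{(y,z)\in F\times F:\ell(y,z)<-n\}$ has positive $\mu\otimes\mu$ measure.
\end{enumerate}
Indeed, when $\ell(y,z)<0$, the lines from $y$ and $z$ meet at $t=-1/\ell(y,z)$. We may assume that the null set $N$ is Borel. Its section at $y$ is Lebesgue null for $\mu$ almost every $y$. By (A), we have $(y,t)\notin N$ for $\mu\otimes\mu$ almost every such pair, and by symmetry also $(z,t)\notin N$. Now use (B) with $n>1/\delta$.

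2. For $(i)$, fix $\beta\in(\alpha,1)$ and let $u$ be a fractional Brownian motion of index $\beta$ on $[0,1]$, extended by constants. This is a centered Gaussian process for which $u(z)-u(y)$ has standard deviation $|z-y|^\beta$. By Kolmogorov's criterion, its paths are almost surely in $C^{0,\alpha}$. We will show that almost every path satisfies (A) and (B).

Fix $y\in(0,1)$ and let $\varsigma(z,z')$ be the standard deviation of
$$
\ell(y,z)-\ell(y,z')=\frac{u(z)-u(z')}{z-y}+(u(z')-u(y))\left(\frac1{z-y}-\frac1{z'-y}\right).
$$
On compact subsets of $[0,1]\setminus\{y\}$, we have $\varsigma(z,z')\ge|z-z'|^\beta-C|z-z'|$. So $[0,1]\setminus\{y\}$ is covered by countably many intervals $J$ on which $\varsigma(z,z')\ge\frac12|z-z'|^\beta$. For each of them,
$$
\mathbb E\int_\R\left|\int_Je^{ik\ell(y,z)}dz\right|^2dk=\int_J\int_J\frac{\sqrt{2\pi}}{\varsigma(z,z')}\,dzdz'<\infty .
$$
By Plancherel's theorem, the image of Lebesgue measure on $J$ under $\ell(y,\cdot)$ almost surely has a density. Fubini's theorem then gives (A) almost surely.

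3. The standard deviation of $\ell(y,z)$ is $|z-y|^{\beta-1}$, so $\mathbb P(|\ell(y,z)|\le R)\to0$ as $z\to y$. By Fatou's lemma and Fubini's theorem, almost surely
\begin{equation}\label{NoDerivative}
\liminf_{r\to0}\frac1{2r}\big|\{z:0<|z-y|<r,\ |\ell(y,z)|\le R\}\big|=0
\end{equation}
for almost every $y\in(0,1)$ and every $R\in\N$.

Suppose that (B) fails for some $F$ and $n$, and let $F'$ be the support of the restriction of $\mu$ to $F$. By continuity, $\ell(y,z)\ge-n$ for all distinct $y,z\in F'$. So $u(y)+ny$ agrees on $F'$ with a nondecreasing function on $\R$. Almost every $y\in F'$ is both a density point of $F'$ and a point of differentiability of this function. At such a point, $\ell(y,\cdot)$ is bounded on a set of density one. This contradicts \eqref{NoDerivative}.

4. For $(ii)$, let ${\cal C}\subset[0,1]$ be compact and nowhere dense, with positive Lebesgue measure. Choose a smooth $f\ge0$ which vanishes exactly on ${\cal C}$ and equals $1$ outside $[-1,2]$. Then $g(\xi):=-\int_0^\xi f$ is a smooth decreasing homeomorphism of $\R$. Set $u=g^{-1}$, and let $\mu$ be the image under $g$ of normalized Lebesgue measure on ${\cal C}$. We have
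$$
\ell(g(\xi),g(\zeta))=\frac{\zeta-\xi}{g(\zeta)-g(\xi)}.
$$
At each $\zeta\in{\cal C}\setminus\{\xi\}$, the derivative of this expression in $\zeta$ is $1/(g(\zeta)-g(\xi))\ne0$. It is thus a local diffeomorphism near these points, which proves (A).

If $\xi\in{\cal C}$, the same expression tends to $-\infty$ as $\zeta\to\xi$. Given $F$ with $\mu(F)>0$, we apply this at the density points of ${\cal C}\cap g^{-1}(F)$. Fubini's theorem then gives (B).
\end{proof}

\end{document}
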